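\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}

\begin{document}
\title{Bayesian $M$-ary Hypothesis Testing with Chosen Inputs:\\
The Meta-Converse is Tight up to the Factor $64/(9\pi^2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The meta-converse gives the exact error probability of a Bayesian $M$-ary test whose alternatives are fixed in advance. We consider the more general problem in which each hypothesis is a quantum channel, and the input is chosen by a sender who knows the hypothesis and shares entanglement with the observer. The optimal success probability is shown to be at least $64/(9\pi^2)\approx0.7205$ times the meta-converse value, and no larger constant is valid. The optimal constant is also found for every other level of the underlying binary test. For classical inputs and no entanglement, the factor $0.578$ is attained. In channel coding, these results replace dimension-dependent guarantees for quantum channels by absolute constants, and they improve the constant $1-1/e$ for entanglement-assisted coding over classical and measurement channels.
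\end{abstract}

\section{Introduction}

In Bayesian $M$-ary hypothesis testing an observer must identify one of $M$ alternatives drawn from a known prior. In communication problems these alternatives are not given: a sender who knows the hypothesis selects a signal, and the observer sees its noisy version. A useful converse bound must then hold for all choices of the signals. Its quality is measured by its distance to the best choice.

The meta-converse of Polyanskiy, Poor and Verd\'u~\cite{PPV} bounds the error probability by that of a binary test. Matthews and Wehner~\cite{MW} extended it to entanglement-assisted coding over quantum channels. Vazquez-Vilar, Tauste Campo, Guill\'en i F\`abregas and Martinez~\cite[Th.~1]{VTGM} proved that, for fixed alternatives, the optimized meta-converse and a generalized Verd\'u-Han bound~\cite{VH} both equal the minimum error probability. This identity has been carried over to quantum states~\cite{V16}, to list decisions~\cite{AG}, and to further one-shot problems~\cite{EF}. It does not control the bound once the signals are optimized. The tightness of the bound for general channels and entanglement-assisted codes was raised as a question in~\cite[Sec.~V]{V16}.

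For classical channels, Barman and Fawzi~\cite{BF} showed that the best code attains a fraction $1-1/e$ of the success probability allowed by the meta-converse, and that this fraction is optimal for unassisted codes. For classical-quantum channels, Fawzi, Seif and Szil\'agyi~\cite{FSS} obtained a factor that deteriorates logarithmically with the size of the channel. With entanglement assistance, Oufkir and Berta~\cite{OB} proved the factor $1-1/e$ for measurement channels and a dimension-dependent factor for general channels. To our knowledge, no absolute constant has been established for channels with quantum outputs.

In this work we extend the theorem of~\cite{VTGM} to chosen inputs, with arbitrary priors and an arbitrary quantum channel under each hypothesis. We determine the exact worst-case ratio between the optimal success probability and the meta-converse. We also give a dimension-free bound that uses no entanglement. Two questions that remain open are stated in Remark~\ref{rem:open}.

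Section~\ref{sec:binary} fixes notation and recalls binary testing. Section~\ref{sec:mary} contains the results, the extremal example and the proof of the main theorem. Section~\ref{sec:conn} compares them with earlier bounds. The longer arguments are deferred to the appendices.

\section{Binary Hypothesis Testing}\label{sec:binary}

Hilbert spaces are finite dimensional, and probability distributions are identified with diagonal states. We write $\|\cdot\|_1$, $\|\cdot\|_2$ and $\|\cdot\|$ for the trace, Hilbert-Schmidt and operator norms. For Hermitian $X$, $X_+$ is the positive part and $\{X>c\}$ is a spectral projection. The symbol $\tr_N$ denotes $1/N$ times the trace, or partial trace, over $\CC^N$. The maximally entangled state on $\CC^N\otimes\CC^N$ is $\Phi_N$. Identity tensor factors are usually omitted.

A test between states $P$ and $Q$ is an operator $0\le T\le I$, associated with the decision $P$. The least type-$0$ error compatible with type-$1$ error $\beta>0$ is
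\begin{equation}
\alpha_\beta(P,Q)\triangleq\min\{1-\Tr PT:\ 0\le T\le I,\ \Tr QT\le\beta\}.
\end{equation}
For Hermitian $X$, the maximum of $\Tr XT$ over all tests is $\Tr X_+$. A test attains it if and only if it is the identity on the positive eigenspace of $X$ and vanishes on the negative one. Lagrange duality therefore gives
\begin{equation}\label{eq:np}
1-\alpha_\beta(P,Q)=\min_{\gamma\ge0}\bigl\{\Tr(P-\gamma Q)_++\gamma\beta\bigr\}.
\end{equation}

\section{$M$-ary Hypothesis Testing}\label{sec:mary}

Let $V\in\{1,\dots,M\}$ have prior $P_V$, and let $\Nc_v$ be a quantum channel from $A_v$ to a common system $B$. A sender and an observer share a state on systems $E'E$, independent of $V$. Given $V=v$, the sender applies a channel from $E'$ to $A_v$ and feeds the result to $\Nc_v$. The observer measures $EB$ to estimate $V$. We denote by $\bar\epsilon$ the infimum of the average error probability over all such strategies.

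Three special cases will be used. The inputs are \emph{fixed} if every $A_v$ is one dimensional; this is the problem of~\cite{VTGM,V16}. They are \emph{classical} if $\Nc_v$ measures its input in a basis and, on outcome $x$, outputs a state $W_{v,x}$. \emph{Channel coding} corresponds to a uniform prior and $\Nc_1=\dots=\Nc_M$.

Let $\phi=(\phi_v)$ be pure states on $R_vA_v$, where $R_v\cong A_v$. Let $\rho_v$ be the marginal of $\phi_v$ on $R_v$, and put $\omega_v\triangleq P_V(v)\Nc_v(\phi_v)$. For $t>0$, the meta-converse at level $t/M$ is
\begin{align}
\epsilon_t&\triangleq\inf_\phi\max_\sigma\ \alpha_{\frac tM}\Bigl(\bigoplus_v\omega_v,\ \bigoplus_v\tfrac1M\rho_v\otimes\sigma\Bigr)\label{eq:mc}\\
&=\inf_\phi\max_\sigma\max_{\gamma\ge0}\Bigl\{1-\sum_v\Tr(\omega_v-\gamma\rho_v\otimes\sigma)_+-\gamma t\Bigr\},\label{eq:vh}
\end{align}
where $\sigma$ ranges over the states on $B$. The information-spectrum form \eqref{eq:vh} follows from \eqref{eq:np}.

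Let $\nu_t$ be the semicircle law with mean $1+t$ and variance $t$, and define
\begin{equation}
\kappa_t\triangleq\int x^{-1/2}\,d\nu_t(x),\qquad d\nu_t(x)=\frac{\sqrt{(4t-(x-1-t)^2)_+}}{2\pi t}\,dx .
\end{equation}
In particular, $\kappa_1=\frac1{2\pi}\int_0^4\sqrt{4-x}\,dx=\frac8{3\pi}$. The Marchenko-Pastur law $\mu_t$ is the probability measure on $[0,\infty)$ with $x\,d\mu_t(x)=t\,d\nu_t(x)$.

\begin{theorem}\label{thm:main}
For every prior and all channels $\Nc_1,\dots,\Nc_M$,
\begin{equation}\label{eq:main}
\frac{64}{9\pi^2}\,(1-\epsilon_1)\ \le\ 1-\bar\epsilon\ \le\ 1-\epsilon_1,
\end{equation}
with equality on the right when the inputs are fixed. More generally, for every $t>0$,
\begin{equation}\label{eq:maint}
1-\bar\epsilon\ \ge\ \kappa_t^2\,(1-\epsilon_t).
\end{equation}
The constant $\kappa_t^2$ is optimal for every $t$: for each $\delta>0$ there is a problem with equiprobable hypotheses and classical inputs such that $\epsilon_t\le\delta$ and $1-\bar\epsilon\le\kappa_t^2+\delta$.
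\end{theorem}
\begin{IEEEproof}
See Section~\ref{sec:proof}.
\end{IEEEproof}

The equality for fixed inputs is the result of~\cite{VTGM,V16}, and the upper bound follows the argument of~\cite{MW}. The new assertions are the lower bounds and their optimality. For small error probabilities the following additive form is convenient.

\begin{corollary}\label{cor:add}
For $0<t\le1$ we have $\epsilon_1\le\bar\epsilon\le\epsilon_t+t/3$.
\end{corollary}
\begin{IEEEproof}
Let $a_j=4^{-j}\binom{2j}{j}$. The substitution $x=|1+\sqrt t e^{i\vartheta}|^2$ and the binomial series give, for $t<1$,
\begin{equation}\label{eq:series}
\kappa_t=\frac1{2\pi}\int_0^{2\pi}\frac{1-\cos2\vartheta}{|1+\sqrt te^{i\vartheta}|}\,d\vartheta
=1-\sum_{j\ge1}(a_{j-1}a_{j+1}-a_j^2)\,t^j=1-\frac t8-\frac{t^2}{64}-\cdots.
\end{equation}
The sequence $(a_j)$ is log-convex, so every term of the sum is positive. The integral is continuous at $t=1$. Hence $1-\kappa_t^2\le2(1-\kappa_t)\le2(1-\kappa_1)t<t/3$, and \eqref{eq:maint} gives the claim.
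\end{IEEEproof}

When the inputs are classical, a constant factor can be attained without a shared state. Let $\bar\epsilon_0$ be the minimum, over codewords $x_1,\dots,x_M$, of the error probability of the best test among the states $W_{v,x_v}$.

\begin{theorem}\label{thm:plain}
For every prior and all channels with classical inputs,
\begin{equation}
\frac25\Bigl(1+\frac1{\sqrt5}\Bigr)(1-\epsilon_1)\ \le\ 1-\bar\epsilon_0\ \le\ 1-\epsilon_1 .
\end{equation}
The constant on the left exceeds $0.578$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{apx:plain}.
\end{IEEEproof}

Both theorems use the following description of the meta-converse. Given $\phi$, we call operators $T_v$ on $R_vB$ \emph{feasible} if
\begin{equation}\label{eq:feas}
0\le T_v\le I,\qquad \sum_v\Tr_{R_v}[\rho_vT_v]\le tI_B .
\end{equation}
Their \emph{value} is $\sum_v\Tr\omega_vT_v$.

\begin{lemma}\label{lem:sdp}
The supremum of the value over all $\phi$ and all feasible $(T_v)$ is $1-\epsilon_t$.
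\end{lemma}
\begin{IEEEproof}
Fix $\phi$. The last constraint in \eqref{eq:feas} holds strictly at $T_v=0$. Introducing a multiplier $\Sigma\ge0$ for it, the largest value equals $\min_{\Sigma\ge0}\{t\Tr\Sigma+\sum_v\Tr(\omega_v-\rho_v\otimes\Sigma)_+\}$. Write $\Sigma=\gamma\sigma$ and compare with \eqref{eq:vh}.
\end{IEEEproof}

\subsection{Example}\label{sec:example}

We construct the problems that attain $\kappa_t^2$. Fix $t>0$, an integer $M>t$ and an alphabet size $m$. Put $\theta=t/M$ and $r=\lfloor\theta N\rfloor$. For $v\le M$ and $x\le m$, let $F_{v,x}$ be a projection of rank $r$ on $B=\CC^N$. The prior is uniform, and input $x$ under hypothesis $v$ produces $W_{v,x}=F_{v,x}/r$.

By Voiculescu's theorem~\cite[Ch.~4]{MS}, independent Haar-distributed projections are almost surely asymptotically free. We may therefore choose the projections so that, for all $\ell\ge1$,
\begin{equation}\label{eq:free}
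\lim_{N\to\infty}\tr_N\bigl[(F_{v_1,x_1}-\theta)\cdots(F_{v_\ell,x_\ell}-\theta)\bigr]=0
\end{equation}
whenever consecutive labels $(v_i,x_i)$ are different.

To evaluate the meta-converse, let $\bar F=\frac1m\sum_{v,x}F_{v,x}$ and $C=\min\{1,(t/\bar F)^{1/2}\}$. Take $\phi_v=\Phi_m$ and $T_v=\sum_x\proj x\otimes CF_{v,x}C$. These operators are feasible because $C\bar FC\le tI$. For a projection $F$ we have $\Tr(FCF)^2\ge2\Tr FC-\Tr F$. Moreover, $\Tr\bar F=Mr$ and $\bar FC\ge\bar F-|\bar F-t|$. Hence the value is
\begin{equation}
\frac1{Mmr}\sum_{v,x}\Tr(F_{v,x}CF_{v,x})^2\ \ge\ \frac{2\Tr\bar FC}{Mr}-1\ \ge\ 1-\frac{2\Tr|\bar F-t|}{Mr}.
\end{equation}
By \eqref{eq:free}, $\tr_N(\bar F-t)^2\to t(1-\theta)/m$. It follows that
\begin{equation}\label{eq:ex1}
\limsup_{N\to\infty}\epsilon_t\le 2/\sqrt{tm}.
\end{equation}
On the other hand, Appendix~\ref{apx:opt} shows that, for every $m$,
\begin{equation}\label{eq:ex2}
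\limsup_{M\to\infty}\ \limsup_{N\to\infty}\ (1-\bar\epsilon)\le\kappa_t^2 .
\end{equation}
No restriction is placed there on the shared state or on its dimension.

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Optimality of $\kappa_t^2$ follows from \eqref{eq:ex1} and \eqref{eq:ex2} by choosing $m$, then $M$, then $N$ large.

For the upper bound in \eqref{eq:main}, consider a strategy with measurement $(\Pi_v)$. Let $\xi_v$ be the state of $A_vE$ after encoding; its marginal $\xi_E$ does not depend on $v$. Let $\phi_v$ purify the marginal of $\xi_v$ on $A_v$. Then $\xi_v=\mathcal D_v(\phi_v)$ for some channel $\mathcal D_v$ from $R_v$ to $E$. The operators $T_v=\mathcal D_v^*(\Pi_v)$ satisfy $\sum_v\Tr_{R_v}[\rho_vT_v]=\sum_v\Tr_E[\xi_E\Pi_v]=I$, and their value is the success probability. Lemma~\ref{lem:sdp} gives $\bar\epsilon\ge\epsilon_1$. If the inputs are fixed, operators feasible at $t=1$ can be completed to a measurement, so equality holds.

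It remains to prove \eqref{eq:maint}. We need two lemmas. The first is a known device in state discrimination, cf.~\cite{Tyson}.

\begin{lemma}\label{lem:meas}
Let $w_1,\dots,w_L\ge0$ and $J_1,\dots,J_L$ be operators on one space, and let $X$ be the block row $[w_1J_1,\dots,w_LJ_L]$. There are $\Pi_v\ge0$ with $\sum_v\Pi_v\le I$ and
\begin{equation}
\|X\|_1^2\le\Bigl(\sum_v\Tr\Pi_vw_v\Bigr)\Bigl(\sum_v\Tr J_v^*w_vJ_v\Bigr).
\end{equation}
\end{lemma}
\begin{IEEEproof}
Take a contraction $C=[C_1,\dots,C_L]$ with $\Tr C^*X=\|X\|_1$, and put $\Pi_v=C_vC_v^*$. Apply the Cauchy-Schwarz inequality to $\sum_v\Tr[(w_v^{1/2}C_v)^*w_v^{1/2}J_v]$.
\end{IEEEproof}

The second lemma reduces the problem to maximally entangled inputs. It uses the embezzling states of van Dam and Hayden~\cite{vDH}, following the flattening idea of Anshu and Jain~\cite{AJ}.

\begin{lemma}\label{lem:flat}
Let $(T_v)$ be feasible for $\phi$ with value $p$, and let $\delta>0$. There are an integer $n$ and channels $\Nc_v'$ from $\CC^n$ to a common system with the following properties. Each $\Nc'_v$ can be implemented with one use of $\Nc_v$ and a shared state that does not depend on $v$. The new problem has feasible operators for the inputs $\phi_v=\Phi_n$ with value at least $p-\delta$.
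\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{apx:flat}.
\end{IEEEproof}

By Lemmas~\ref{lem:sdp} and~\ref{lem:flat}, it suffices to prove $1-\bar\epsilon\ge\kappa_t^2p$ when $\phi_v=\Phi_n$, $B=\CC^b$, and $(T_v)$ is feasible with value $p>0$. Add $\lceil t\rceil$ hypotheses of prior zero, each with the operator $\lceil t\rceil^{-1}I_n\otimes(tI-\sum_{u\le M}\tr_nT_u)$. The resulting $L=M+\lceil t\rceil$ operators satisfy $\sum_v\tr_nT_v=tI$.

For $N=nk$, define on $\CC^N\otimes\CC^b$
\begin{equation}
J_v\triangleq\sum_{j=1}^k\{T_v\ge j/k\}\otimes\proj j,\qquad w_v\triangleq n\,\omega_v\otimes I_k .
\end{equation}
Each $J_v$ is a projection, and $\|w_v\|\le n$. As $k\to\infty$, with $n$, $b$ and $L$ fixed,
\begin{equation}\label{eq:lim}
\sum_v\tr_NJ_v\to tI,\qquad p_N\triangleq\frac1N\sum_v\Tr w_vJ_v\to p .
\end{equation}
For $N\times N$ matrices $Z=(Z_1,\dots,Z_L)$ acting on the first factor, let
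\begin{equation}
X(Z)\triangleq[Z_1w_1J_1,\dots,Z_Lw_LJ_L].
\end{equation}

Fix unitaries $U=(U_v)$, and let the parties share $\Phi_N$. Under hypothesis $v$ the sender applies the transpose of $U_v$, discards $\CC^k$, and feeds $\CC^n$ to the channel. The observer's state, weighted by the prior, is $U_vw_vU_v^*/N$. Lemma~\ref{lem:meas}, applied to the operators $U_vw_vU_v^*$ and $U_vJ_v$, gives
\begin{equation}\label{eq:succ}
1-\bar\epsilon\ \ge\ \frac{1}{p_N}\Bigl(\frac{\|X(U)\|_1}{N}\Bigr)^2 .
\end{equation}

Now let the $U_v$ be independent and Haar distributed. Let the $G_v$ be independent $N\times N$ matrices with i.i.d.\ standard complex Gaussian entries scaled to variance $1/N$. The sender cannot apply $G_v$, but the Gaussian model can be evaluated, and it is no better than the unitary one.

\begin{lemma}\label{lem:gauss}
$\liminf_{k\to\infty}\frac1N\EE\|X(G)\|_1\ge\kappa_tp$.
\end{lemma}

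\begin{lemma}\label{lem:comp}
$\limsup_{k\to\infty}\frac1N\bigl(\EE\|X(G)\|_1-\EE\|X(U)\|_1\bigr)\le0$.
\end{lemma}
\begin{IEEEproof}
Both lemmas are proved in Appendix~\ref{apx:gauss}.
\end{IEEEproof}

Hence there are unitaries with $\|X(U)\|_1/N\ge\kappa_tp-o(1)$. Substituting them in \eqref{eq:succ} and using \eqref{eq:lim} yields $1-\bar\epsilon\ge\kappa_t^2p$. This completes the proof.

\begin{remark}\label{rem:open}
The example of Section~\ref{sec:example} assigns different channels to different hypotheses. Thus $64/(9\pi^2)$ is optimal in the generality of Theorem~\ref{thm:main}. It is also valid when all the channels coincide, but we have not proved it optimal in that subclass. We also do not know the best constant in Theorem~\ref{thm:plain}. By~\cite{BF} it is at most $1-1/e\approx0.632$.
\end{remark}

\begin{remark}
The lower bound is approached as the dimension of the shared state grows. We have not tried to bound the entanglement needed for a given accuracy.
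\end{remark}

\section{Connection to Previous Converse Results}\label{sec:conn}

\subsubsection{Fixed alternatives and the Verd\'u-Han bound}
For fixed classical alternatives and $t=1$, \eqref{eq:mc} is $\max_{Q_Y}\alpha_{1/M}(P_{VY},Q_V\times Q_Y)$ with $Q_V$ uniform, as in~\cite[Th.~1]{VTGM}. The bracket in \eqref{eq:vh} becomes
\begin{equation}
\Pr\Bigl[\frac{P_{VY}(V,Y)}{Q_Y(Y)}\le\gamma\Bigr]-\gamma+\gamma\sum_{v,y:\,P_{VY}(v,y)>\gamma Q_Y(y)}Q_Y(y).
\end{equation}
This is the generalized Verd\'u-Han expression plus a nonnegative term. That term vanishes at the optimizer $\gamma Q_Y(y)=\max_vP_{VY}(v,y)$ found in~\cite{VTGM}.

\subsubsection{The Matthews-Wehner bound}
For a channel $\Nc$ and $M$ equiprobable messages, let $s_{\rm ea}(M)$ and $s_{\rm ns}(M)$ be the optimal success probabilities with entanglement and with non-signaling assistance. The bound of~\cite{MW} is the semidefinite program
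\begin{equation}
s_{\rm mc}(M)=\max_{\phi,\,0\le T\le I}\bigl\{\Tr\Nc(\phi)T:\ \Tr_R[\rho T]\le I/M\bigr\},
\end{equation}
and $s_{\rm ea}\le s_{\rm ns}\le s_{\rm mc}$; see~\cite{OB}. Take an optimizer for $M'$ messages and use it for every $v$, with $t=M/M'$. Theorem~\ref{thm:main} then gives, for every quantum channel and all $M$ and $M'$,
\begin{equation}\label{eq:cc}
s_{\rm ea}(M)\ \ge\ \kappa_{M/M'}^2\,s_{\rm mc}(M'),\qquad\text{in particular}\qquad s_{\rm ea}(M)\ \ge\ \frac{64}{9\pi^2}\,s_{\rm ns}(M).
\end{equation}
This removes the dependence on the dimension from the guarantee of~\cite{OB} for general channels. For classical and measurement channels, it improves the factor $1-(1-1/M)^M$ of~\cite{BF,OB} for every $M\ge3$. The additive loss in Corollary~\ref{cor:add} is $t/3$. It compares with $5\sqrt t$ in~\cite{OB}, and with $t$ as implied by the achievability bound of Cheng~\cite{Cheng}.

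\subsubsection{The Barman-Fawzi bound}
Let $s_0(M)$ be the unassisted success probability of a classical-quantum channel. Theorem~\ref{thm:plain} gives $s_0(M)\ge0.578\,s_{\rm mc}(M)$, in place of the logarithmic factor of~\cite{FSS}. Thus non-signaling assistance increases the success probability of such a channel by a factor less than $1.73$.

For classical channels, \cite{BF} also proves $s_0(M)\ge\frac{1-e^{-t}}{t}s_{\rm mc}(M/t)$. This inequality fails for quantum outputs at $t=3$. Indeed, regard the $Mm$ states of Section~\ref{sec:example} as the outputs of a single channel. The calculation there shows that $s_{\rm mc}(M/3)$ is close to one. An optimal code may be assumed to have distinct codewords, so Appendix~\ref{apx:opt} applies to it and gives $s_0(M)\le\kappa_3^2+o(1)$. Since $\nu_3$ is the image of $\nu_{1/3}$ under $x\mapsto3x$, \eqref{eq:series} yields
\begin{equation}
\kappa_3^2=\tfrac13\kappa_{1/3}^2\le\tfrac13\bigl(\tfrac{23}{24}\bigr)^2<\tfrac13(1-e^{-3}).
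\end{equation}

\subsubsection{Related constants and techniques}
The number $64/(9\pi^2)$ appears in Montanaro's analysis of the discrimination of random pure states~\cite{Mon}, which inspired our example. It is also the limiting ratio for the little Grothendieck problem over the unitary group~\cite{BKS}, where a Gaussian matrix is likewise tested against its polar factor. Random unitary encodings of a maximally entangled state are standard and are used in~\cite{OB}. The trace-norm estimate behind Theorem~\ref{thm:plain} is of noncommutative Rosenthal type~\cite{JX}, and its use of low-order operator moments is in the spirit of~\cite{HM}.

\appendices

\section{Proof of Lemma~\ref{lem:flat}}\label{apx:flat}

Perturb the states $\phi_v$ slightly, and multiply the $T_v$ by a constant slightly below one to keep them feasible. At an arbitrarily small cost in value, we may then assume that
\begin{equation}
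\ket{\phi_v}=\sum_i\sqrt{n_{v,i}/n}\,\ket i\ket i
\end{equation}
with nonnegative integers $n_{v,i}$ and a common $n$.

Let $h_d=\sum_{j\le d}1/j$ and $\ket{\chi_d}=\sum_{j\le d}(jh_d)^{-1/2}\ket j\ket j$. For each $v$, label a basis of $\CC^n$ by the pairs $(i,e)$ with $0\le e<n_{v,i}$. Define an isometry from $\CC^n\otimes\CC^d$ to $A_v\otimes\CC^{nd}$, or to $R_v\otimes\CC^{nd}$, by
\begin{equation}
\Theta_v\ket{i,e}\ket j=\ket i\ket{n_{v,i}j-e}.
\end{equation}
The nonzero coefficients of $(\Theta_v\otimes\Theta_v)\ket{\Phi_n}\ket{\chi_d}$ are $(njh_d)^{-1/2}$, one for each triple $(i,e,j)$. Because $n_{v,i}j-e\le n_{v,i}j$, the corresponding coefficient of $\ket{\phi_v}\ket{\chi_{nd}}$ is at least $(njh_{nd})^{-1/2}$. The inner product of the two vectors is therefore at least $(h_d/h_{nd})^{1/2}$, which tends to one as $d\to\infty$.

The channel $\Nc'_v$ is defined as follows. The parties share $\chi_d$. The sender applies $\Theta_v$ to the input and her half of $\chi_d$, discards $\CC^{nd}$, and sends $A_v$ through $\Nc_v$. The output consists of $B$ and the observer's half of $\chi_d$.

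Put $T'_v=\Theta_v^*(T_v\otimes I)\Theta_v$, where $\Theta_v$ acts on the reference system and the observer's half. Then
\begin{equation}
\tr_nT_v'=\sum_i\frac{n_{v,i}}n\langle i|T_v\ket i\otimes I_d=\Tr_{R_v}[\rho_vT_v]\otimes I_d,
\end{equation}
so $(T_v')$ is feasible. The bound on the inner product shows that $\Tr\Nc_v'(\Phi_n)T_v'\to\Tr\Nc_v(\phi_v)T_v$ as $d\to\infty$.

\section{Proof of Lemmas~\ref{lem:gauss} and~\ref{lem:comp}}\label{apx:gauss}

We use throughout that $\EE\|X(G)\|_2^2=\sum_v\|w_vJ_v\|_2^2\le LNbn^2$.

\subsection{Proof of Lemma~\ref{lem:gauss}}

Let $Y=[G_1J_1,\dots,G_LJ_L]$ and $S=YY^*=\sum_uG_uJ_uG_u^*$. We claim that, for every $\ell\ge0$ and all deterministic $z_v$ of bounded norm,
\begin{equation}\label{eq:wick}
\frac1N\sum_v\EE\Tr[J_vG_v^*S^\ell G_vz_v]=\int x^\ell d\nu_t(x)\cdot\frac1N\sum_v\Tr[J_vz_v]+o(1).
\end{equation}

Expand $S^\ell$, and write the deterministic operators as $b\times b$ arrays of $N\times N$ matrices. Wick's formula expresses the left side as a sum over pairings of the letters $G$ with letters $G^*$ of the same index. By the genus expansion~\cite[Chs.~1 and~4]{MS}, crossing pairings contribute $O(N^{-2})$. A noncrossing pairing is evaluated by repeatedly removing its leftmost adjacent pair, according to $\EE G_uZG_u^*=\EE G_u^*ZG_u=\tr_NZ$. There are two cases.
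\begin{itemize}
\item The pair is $G_uJ_uG_u^*$. Summing over $u$ gives the factor $tI+o(1)$, by \eqref{eq:lim}.
\item The pair is $G_u^*G_{u'}$. This forces $u=u'$, and neighboring projections merge because $J_u^2=J_u$.
\end{itemize}
In both cases a word of the same form remains, possibly with an extra $J_v$ at its right end. Each noncrossing pairing thus reduces $J_vG_v^*S^\ell G_v$ to $t^jJ_v+o(1)$, where $j$ depends only on the pairing.

This proves \eqref{eq:wick} with the integral replaced by a polynomial in $t$ that depends only on $\ell$. To identify it, take $b=1$, $z_v=J_v=I$ and $L=t$ an integer. Then $S$ is a Wishart matrix, and the Marchenko-Pastur theorem shows that the polynomial equals $t^{-1}\int x^{\ell+1}d\mu_t=\int x^\ell d\nu_t$. The last integral is also a polynomial in $t$, so the two agree for all $t$.

Taking $z_v=J_v$ in \eqref{eq:wick} shows that the mean spectral distribution of $S$ converges in moments to $\mu_t$. As $\mu_t$ has compact support, integrals of continuous functions of polynomial growth converge as well.

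Let $\eta>0$ and $f(x)=(x+\eta)^{-1/2}$. Then $f(S)Y$ is a contraction, so $\|X(G)\|_1\ge\operatorname{Re}\Tr[Y^*f(S)X(G)]$. For a real polynomial $g$, \eqref{eq:wick} with $z_v=w_vJ_v$ gives
\begin{equation}
\frac1N\EE\Tr[Y^*g(S)X(G)]\to p\int g\,d\nu_t .
\end{equation}
By the Cauchy-Schwarz inequality,
\begin{equation}
\limsup_{k\to\infty}\frac1N\EE\bigl|\Tr[Y^*(f-g)(S)X(G)]\bigr|\le\Bigl(bt\int(f-g)^2d\nu_t\Bigr)^{1/2}(Lbn^2)^{1/2}.
\end{equation}
Approximating $f$ uniformly on the support of $\nu_t$ gives $\liminf\frac1N\EE\|X(G)\|_1\ge p\int f\,d\nu_t$. Let $\eta\downarrow0$.

\subsection{Proof of Lemma~\ref{lem:comp}}

For $\lambda>0$, let $D_\lambda(Z)=\det(I+X(Z)X(Z)^*/\lambda^2)$. Since $\int_0^\infty\log(1+s^2/\lambda^2)\,d\lambda=\pi s$ for $s\ge0$,
\begin{equation}\label{eq:logdet}
\|X(Z)\|_1=\frac1\pi\int_0^\infty\log D_\lambda(Z)\,d\lambda .
\end{equation}

We first show that
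\begin{equation}\label{eq:annealed}
\EE D_\lambda(G)\le e^{Lb^3/N}\,\EE D_\lambda(U).
\end{equation}
Let $\mathcal Q$ be the space of holomorphic polynomials $q$ on $N\times N$ matrices such that, for all unitaries $O$ and $O'$, the polynomial $q(OZO')$ has degree at most $b$ in the first row of $Z$. By the Cauchy-Binet formula, $D_\lambda$ is the sum of the squared moduli of the minors of $X/\lambda$.

As a function of a single $Z_v$, each of these minors lies in $\mathcal Q$. To see this, substitute $OZ_vO'$ for $Z_v$ and pull $O\otimes I_b$ out on the left of $X$. The minor becomes a linear combination of minors of a matrix in which the first row of $Z_v$ enters linearly, and only in $b$ rows. Replacing one matrix at a time, it suffices to prove
\begin{equation}\label{eq:poly}
\EE|q(G_1)|^2\le e^{b^3/N}\,\EE|q(U_1)|^2,\qquad q\in\mathcal Q .
\end{equation}

Under left and right multiplication by unitaries, the holomorphic polynomials decompose into pairwise inequivalent irreducible spaces $\mathcal P_\zeta$, indexed by partitions $\zeta_1\ge\dots\ge\zeta_N\ge0$. The space $\mathcal P_\zeta$ contains $q_\zeta=\prod_i\Delta_i^{\zeta_i-\zeta_{i+1}}$, where $\Delta_i$ is the $i$th leading principal minor and $\zeta_{N+1}=0$~\cite{FK}. The space $\mathcal Q$ is invariant, so it is a sum of some of the $\mathcal P_\zeta$. These all have $\zeta_1\le b$, because $q_\zeta$ has degree $\zeta_1$ in the first row.

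The Gaussian and Haar inner products are both invariant. By Schur's lemma, the $\mathcal P_\zeta$ are orthogonal for both, and on each $\mathcal P_\zeta$ the two are proportional. The ratio is known~\cite{FK} and can be computed as follows. Write $G_1=U_1\Gamma$, with $\Gamma$ upper triangular and independent of the Haar unitary $U_1$. The variables $N\Gamma_{ii}^2$ are independent and Gamma distributed with shapes $N-i+1$. Since $q_\zeta(G_1)=q_\zeta(U_1)\prod_i\Gamma_{ii}^{\zeta_i}$, the ratio is
\begin{equation}
\prod_i\EE\,\Gamma_{ii}^{2\zeta_i}=\prod_i\prod_{j=1}^{\zeta_i}\Bigl(1+\frac{j-i}N\Bigr).
\end{equation}
If $\zeta_1\le b$, at most $b^2$ factors exceed one, and each is at most $1+b/N$. This proves \eqref{eq:poly}, and hence \eqref{eq:annealed}.

Next we use the following concentration inequality~\cite[Cor.~17]{MM}. If $h$ is $c$-Lipschitz on a product of unitary groups $\mathbb U(N)$, for the $\ell_2$-sum of the Hilbert-Schmidt metrics, then $\Pr[h\ge\EE h+u]\le e^{-Nu^2/(12c^2)}$ for $u>0$.

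The function $s\mapsto\log(1+s^2/\lambda^2)$ is $\lambda^{-1}$-Lipschitz, and $X$ has $Nb$ singular values. By Mirsky's inequality for singular values,
\begin{equation}
|\log D_\lambda(U)-\log D_\lambda(U')|\le\frac{\sqrt{Nb}}\lambda\|X(U)-X(U')\|_2\le\frac{nb\sqrt N}{\lambda}\Bigl(\sum_v\|U_v-U_v'\|_2^2\Bigr)^{1/2}.
\end{equation}
So $\log D_\lambda(U)$ has a sub-Gaussian upper tail about its mean, uniformly in $N$. Consequently $\log\EE D_\lambda(U)\le\EE\log D_\lambda(U)+O(1)$ for fixed $\lambda$. Together with Jensen's inequality and \eqref{eq:annealed}, this gives
\begin{equation}
\EE\log D_\lambda(G)\le\log\EE D_\lambda(G)\le\EE\log D_\lambda(U)+O(1).
\end{equation}
The positive part of $\frac1N(\EE\log D_\lambda(G)-\EE\log D_\lambda(U))$ therefore tends to zero for each $\lambda$. By concavity of the logarithm, it is bounded by the integrable function $b\log(1+Ln^2/\lambda^2)$. The lemma follows from \eqref{eq:logdet} by dominated convergence.

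\section{Proof of \eqref{eq:ex2}}\label{apx:opt}

Consider any strategy for the problem of Section~\ref{sec:example}. Since the inputs are classical, under each hypothesis the sender in effect measures $E'$ to obtain $x$. By adding an ancilla we may assume these measurements to be projective. By giving the observer a purifying system we may assume the shared state to be pure. In a Schmidt basis, the observer's state under hypothesis $v$ is then
\begin{equation}
\frac1r\,\rho^{1/2}\hat F_v\,\rho^{1/2},\qquad \hat F_v\triangleq\sum_xA_{v,x}\otimes F_{v,x}.
\end{equation}
Here $\rho$ is the state of $E$, and $(A_{v,x})_x$ is a projective measurement on $E$, the transpose of the sender's. Each $\hat F_v$ is a projection. If $\Sigma\ge\hat F_v$ for all $v$, then every measurement has success probability at most
\begin{equation}\label{eq:cert}
\frac N{Mr}\Tr[\rho\,\tr_N\Sigma].
\end{equation}

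\emph{Choice of $\Sigma$.} Fix $\eta>0$. Let $S=\sum_v\hat F_v$ and $K_v=\hat F_v(S+\eta)^{-1/2}\hat F_v$, and put
\begin{equation}\label{eq:Sigma}
\Sigma=\kappa_t(S+\eta)^{1/2}+\kappa_t^{-1}\sum_v(K_v-\kappa_t\hat F_v)_+ .
\end{equation}
On the range of $\hat F_v$, where $K_v$ is invertible, define $C_v=\min\{1,\kappa_tK_v^{-1}\}$, and extend it by zero. From $C_v^{1/2}(S+\eta)^{-1/2}C_v^{1/2}\le\kappa_t$ we get $C_v\le\kappa_t(S+\eta)^{1/2}$. Also $\hat F_v-C_v\le\kappa_t^{-1}(K_v-\kappa_t\hat F_v)_+$. Hence $\Sigma\ge\hat F_v$.

\emph{The limit $N\to\infty$.} Let $q_1,\dots,q_M$ be freely independent projections of trace $\theta$ in a tracial von Neumann algebra with trace $\tau$. Every polynomial in $M$ projections is a linear combination of the identity and of products of centered projections with distinct consecutive indices. Such products of the $q_v-\theta$ have trace zero. For the $\hat F_v$ we have $\hat F_v-\theta=\sum_xA_{v,x}\otimes(F_{v,x}-\theta)$, and so
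\begin{equation}
\Bigl\|\tr_N\prod_{i=1}^\ell(\hat F_{v_i}-\theta)\Bigr\|\le\sum_{x_1,\dots,x_\ell}\Bigl|\tr_N\prod_{i=1}^\ell(F_{v_i,x_i}-\theta)\Bigr|.
\end{equation}
The right side does not depend on the strategy, and it tends to zero by \eqref{eq:free}.

By the Weierstrass theorem, the expression \eqref{eq:Sigma} can be approximated in norm by polynomials, uniformly over all $M$-tuples of projections. Let $\Sigma^\circ$, $S^\circ$ and $K_v^\circ$ be the operators obtained from the $q_v$. Then \eqref{eq:cert} converges to $\tau(\Sigma^\circ)/t$ uniformly over strategies, and
\begin{equation}\label{eq:Nlim}
\limsup_{N\to\infty}(1-\bar\epsilon)\le\tau(\Sigma^\circ)/t .
\end{equation}

\emph{The limit $M\to\infty$.} By the free Poisson limit theorem~\cite[Lect.~12]{NS}, the distribution of $S^\circ$ converges in moments to $\mu_t$. Let $\|\cdot\|_\theta$ be the $L_2$-norm of the trace $\tau/\theta$ on the algebra compressed by $q_1$.

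For $z\ge\eta$, put $R=(S^\circ-q_1+z)^{-1}$ and $g=q_1Rq_1$. Then $q_1(S^\circ+z)^{-1}q_1=g(1+g)^{-1}$. Since $R$ is free from $q_1$,
\begin{equation}
\|g-\tau(R)q_1\|_\theta^2=\theta\,\tau\bigl((R-\tau(R))^2\bigr)\le\theta/z^2 .
\end{equation}
The map $x\mapsto x/(1+x)$ is $1$-Lipschitz on $[0,\infty)$. Thus $q_1(S^\circ+z)^{-1}q_1$ is within $\sqrt\theta/z$ of a multiple of $q_1$. Integrating with $(x+\eta)^{-1/2}=\frac2\pi\int_0^\infty(x+\eta+\lambda^2)^{-1}d\lambda$ shows that $K_1^\circ$ is within $\sqrt{\theta/\eta}$ of a multiple of $q_1$, and hence of its own mean. By symmetry, that mean is
\begin{equation}
\frac{\tau(K_1^\circ)}\theta=\frac1t\,\tau\bigl(S^\circ(S^\circ+\eta)^{-1/2}\bigr)\ \longrightarrow\ c_\eta\triangleq\int(x+\eta)^{-1/2}d\nu_t\le\kappa_t .
\end{equation}
As $\theta=t/M\to0$, it follows that $\sum_v\tau((K_v^\circ-\kappa_tq_v)_+)\le t\,\|K_1^\circ-c_\eta q_1\|_\theta\to0$. Therefore
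\begin{equation}
\lim_{M\to\infty}\frac{\tau(\Sigma^\circ)}t=\frac{\kappa_t}t\int\sqrt{x+\eta}\,d\mu_t\le\kappa_t^2+\frac{\kappa_t\sqrt\eta}t .
\end{equation}
Combining this with \eqref{eq:Nlim} and letting $\eta\downarrow0$ proves \eqref{eq:ex2}.

\section{Proof of Theorem~\ref{thm:plain}}\label{apx:plain}

The upper bound follows from $\bar\epsilon_0\ge\bar\epsilon\ge\epsilon_1$. For the lower bound, fix $\phi$. Since the inputs are classical, $\Nc_v(\phi_v)=\sum_xP(x|v)\rho_{v,x}\otimes W_{v,x}$, where the $\rho_{v,x}$ are states with average $\rho_v$. Draw independent codewords $x_v\sim P(\cdot|v)$, and let $w_v=P_V(v)W_{v,x_v}$.

Operators feasible at $t=1$ yield tests $\Tr_{R_v}[\rho_{v,x}T_v]$ on $B$, one for each pair $(v,x)$. Their value is therefore at most
\begin{equation}\label{eq:p}
p\triangleq\max\Bigl\{\sum_v\EE\Tr w_vT_v:\ 0\le T_v\le I,\ \sum_v\EE T_v\le I\Bigr\},
\end{equation}
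where from now on $T_v$ is an operator on $B$ that depends on $x_v$. By Lemma~\ref{lem:sdp}, it suffices to show that $1-\bar\epsilon_0\ge\frac25(1+5^{-1/2})p$.

\emph{Optimality conditions.} Let $(T_v)$ attain \eqref{eq:p}, let $\Sigma\ge0$ be an optimal multiplier, and put $H_v=(w_v-\Sigma)_+$. Then $p=\Tr\Sigma+\sum_v\EE\Tr H_v$. Almost surely, $T_v$ is the identity on the positive eigenspace of $w_v-\Sigma$ and vanishes on the negative one. The operator $T_0=I-\sum_{v\ge1}\EE T_v$ satisfies $\Sigma T_0=0$. Add an index $v=0$ with $w_0=H_0=0$.

Let $J_v=\{T_v>u_v\}$, where the $u_v$ are independent and uniform on $(0,1)$. These random projections satisfy
\begin{equation}
\sum_v\EE J_v=I,\qquad \sum_v\EE\Tr w_vJ_v=p,\qquad w_vJ_v=\Sigma J_v+H_v,\qquad J_vH_v=H_v .
\end{equation}
Let $X=[w_0J_0,\dots,w_MJ_M]$. Lemma~\ref{lem:meas} and the Cauchy-Schwarz inequality give
\begin{equation}\label{eq:cs}
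(\EE\|X\|_1)^2\le(1-\bar\epsilon_0)\,p .
\end{equation}

\emph{Poissonization.} Form $X'$ by replacing each block of $X$ with an independent Poisson$(1)$ number of independent copies. We claim that $\EE\|X'\|_1\le\EE\|X\|_1$.

For $A,D\ge0$, the difference
\begin{equation}
\log\det(\lambda^2+D+A)-\log\det(\lambda^2+D)=\log\det\bigl(I+A^{1/2}(\lambda^2+D)^{-1}A^{1/2}\bigr)
\end{equation}
decreases with $D$. By the integral formula in \eqref{eq:logdet}, the function $A\mapsto\Tr\sqrt{D+A}-\Tr\sqrt D$ is thus subadditive on positive operators. Its mean over a sum of Poisson$(1)$ many copies is therefore at most its mean over one copy. Since $\|X\|_1=\Tr\sqrt{XX^*}$, the claim follows by replacing one block at a time.

The blocks of $X'$ are $\Sigma J_i+H_i$, where the pairs $(J_i,H_i)$ form a Poisson process. Its intensity $\Lambda$ satisfies $\int J\,d\Lambda=I$ and $\int\Tr H\,d\Lambda=p-\Tr\Sigma$. Let $S=\sum_iJ_i$, and pair $X'$ with the contraction $[S^{-1/2}J_i]_i$, the inverse being taken on the support. For every polynomial $g$ with $g(x)\le x^{-1/2}$ on $(0,\infty)$,
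\begin{equation}
\|X'\|_1\ge\Tr\Sigma S^{1/2}+\sum_i\Tr H_iS^{-1/2}\ge\Tr\Sigma Sg(S)+\sum_i\Tr H_ig(S).
\end{equation}
The Mecke formula $\EE\sum_if(J_i,H_i,S)=\int\EE f(J,H,S+J)\,d\Lambda$~\cite[Ch.~4]{LP} then gives
\begin{equation}\label{eq:mecke}
\EE\|X'\|_1\ge\Tr\bigl[\Sigma\,\EE Sg(S)\bigr]+\int\Tr\bigl[H\,\EE g(S+J)\bigr]\,d\Lambda .
\end{equation}

\emph{Moments.} The moment $\EE S^\ell$ is a sum over the partitions of $\{1,\dots,\ell\}$, with one variable $J$ integrated against $\Lambda$ for each block. A noncrossing partition contributes $I$, because $J^2=J$ and $\int J\,d\Lambda=I$. For $\ell\le4$ the only crossing term is $\iint JJ'JJ'\,d\Lambda\,d\Lambda$. Expanding $(JJ'-J'J)^*(JJ'-J'J)\ge0$ and integrating shows that this term is at most $I$. Hence
\begin{equation}\label{eq:m1}
\EE S=I,\qquad\EE S^2=2I,\qquad\EE S^3=5I,\qquad\EE S^4\le15I .
\end{equation}
For a fixed projection $J$, expanding the powers and using $SJS\le S^2$ gives
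\begin{equation}\label{eq:m2}
J\,\EE(S+J)\,J=2J,\qquad J\,\EE(S+J)^2J=5J,\qquad J\,\EE(S+J)^3J\le15J .
\end{equation}

Let $x_\pm=(5\pm\sqrt5)/2$. Let $g=\sum_{j\le3}g_jx^j$ be the cubic that matches $x^{-1/2}$ and its derivative at $x_+$ and $x_-$. The fourth derivative of $x^{-1/2}$ is positive, so $g\le x^{-1/2}$ on $(0,\infty)$. The third derivative is negative, so $g_3<0$. By \eqref{eq:mecke}--\eqref{eq:m2} and $H=JHJ$,
\begin{equation}
\EE\|X'\|_1\ge c\,p,\qquad c\triangleq g_0+2g_1+5g_2+15g_3 .
\end{equation}
The probability distribution with masses $1/x_\pm$ at $x_\pm$ has moments $2$, $5$ and $15$. Therefore $c=x_+^{-3/2}+x_-^{-3/2}$, and $c^2=\frac25(1+5^{-1/2})$. Substituting $\EE\|X\|_1\ge cp$ in \eqref{eq:cs} completes the proof.

\end{document}
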